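\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Reduced Phase Space and Stability of Lagrange Multiplier Modified Ho\v{r}ava-Lifshitz Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Ho\v{r}ava-Lifshitz gravity in $D\geq3$ spatial dimensions with a Lagrange multiplier that imposes $R=\Omega$. For closed space, $\Omega<0$ and $\lambda\leq1/D$ we solve the constraints globally and obtain the reduced phase space of General Relativity, with an explicit Hamiltonian whose kinetic part is positive. The bound on $\lambda$ is sharp. For every $\lambda>1/D$, including $\lambda=1$, and for every potential, the Hamiltonian is unbounded below on the constraint surface. This also holds for asymptotically flat data of arbitrarily small mass. On each closed non-Einstein geometry with $\Omega<0$ the number of ghosts is unbounded as $\lambda\to1$.
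\end{abstract}

\section{Introduction and Summary}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} gives up Lorentz invariance at short distances in exchange for better ultraviolet behaviour.\footnote{Reviews can be found in \cite{Reviews}.} In $D$ spatial dimensions its action is organized by the scaling
\begin{equation}
\mathbf{x}\to l\,\mathbf{x}\ ,\qquad t\to l^z t\ ,\qquad z\geq D\ ,
\end{equation}
and its kinetic term contains a coupling $\lambda$ that equals one in General Relativity. The projectable version is renormalizable \cite{Barvinsky}. It propagates a scalar graviton, however, which around flat space is either a ghost or unstable at long wavelengths \cite{SVW,Koyama}.

Ho\v{r}ava and Melby-Thompson \cite{HMT} removed this mode by means of a local $U(1)$ symmetry whose gauge field sets the spatial scalar curvature $R$ equal to a constant $\Omega$. Their construction works for any $\lambda$ \cite{daSilva}. Its linear perturbations were studied in \cite{HuangWang} and its constraints in \cite{KlusonU1,MNSW}. Kluso\v{n} \cite{Kluson} observed that the condition on $R$ is enough. He imposed it by a Lagrange multiplier in the version of HL gravity without lapse, which is invariant under restricted foliation preserving diffeomorphisms (RFDiff) \cite{BPS}. He found two second class constraints and counted $D^2-D-2$ phase space variables per point, as in General Relativity.

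This count leaves three questions open. The first is whether the bracket of the two constraints, a differential operator, is invertible; in \cite{Kluson} it is only shown to be non-zero. The second is how to solve the constraints. This difficulty later motivated a different model with simpler constraints \cite{CKO}. The third, raised explicitly in \cite{Kluson}, is whether the positivity of the linearized Hamiltonian survives in the full theory. To our knowledge the subsequent Hamiltonian analyses \cite{MNSW,CKO}, and the work on minimally modified gravity with auxiliary constraints \cite{Yao,Sangtawee}, do not settle these questions for this model.

In this paper we show that the answers change at $\lambda=1/D$. By a \emph{ghost} we mean a momentum that satisfies the constraints and has negative kinetic energy. Our results are the following.
\begin{enumerate}
\item For closed space, $\Omega<0$ and $\lambda\leq1/D$, the bracket is invertible everywhere and the constraints can be solved globally. The reduced phase space, with its symplectic form, is the one known from General Relativity. The reduced Hamiltonian is (\ref{Hred}).
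\item For closed space, $\Omega<0$ and $1/D<\lambda\neq1$, every admissible metric is a $C^1$ limit of metrics that have an invertible bracket and a ghost. For each $\lambda>1/D$ there are also closed geometries where the bracket has a kernel.
\item For every $\lambda>1/D$ there are metrics with arbitrarily many ghosts of compact support. They exist on every closed manifold that allows $R=\Omega\neq0$, and on $\mathbb{R}^D$ with $\Omega=0$ and arbitrarily small ADM mass.
\item On a fixed closed geometry with $\Omega<0$ the number of ghosts obeys an exact sum rule in $\lambda$. Unless the metric is Einstein, this number is unbounded in every neighbourhood of $\lambda=1$.
\end{enumerate}
Positivity of the kinetic term for $\lambda<1/D$ is elementary. What is new is that the constraints do not restore it for any $\lambda>1/D$, although they do so in the linearized theory. The negative term in (\ref{Hred}) is quadratic in the traceless Ricci tensor, so linear perturbations of flat or isotropic backgrounds cannot detect it. A related phenomenon is the change of signature of the DeWitt metric on superspace \cite{Giulini}, where no condition on $R$ is imposed.

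Several problems remain. Our statements concern the constraint surface and the energy on it, and we do not study the Cauchy problem or the growth rate of instabilities. Where the bracket is not invertible, time evolution may impose further conditions, which we do not analyze. It would also be useful to have a global reduction for $\Omega\geq0$.

In section \ref{sec2} we recall the model and solve its constraints. Section \ref{sec3} treats the breakdown of this picture for $\lambda>1/D$, section \ref{sec4} constructs the localized ghosts, and section \ref{sec5} deals with the limit $\lambda\to1$.

\section{Solution of the Second Class Constraints}\label{sec2}

Let $\Sigma$ be a connected manifold of dimension $D\geq3$. All fields are smooth. With the gravitational constant set to one, the action of \cite{Kluson} is\footnote{In \cite{Kluson} the multiplier stands in front of a general function of $R$. On the branch defined by a simple zero $\Omega$ of that function, a rescaling of $\mA$ gives (\ref{action}).}
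\begin{equation}\label{action}
I=\int dt\,d^Dx\sqrt g\,\bigl(K_{ij}K^{ij}-\lambda K^2-\mV(g)+\mA(R-\Omega)\bigr)\ ,
\end{equation}
where $K_{ij}=\frac12(\partial_tg_{ij}-\nabla_iN_j-\nabla_jN_i)$. A dot denotes full contraction, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the $L^2$ product and norm of $g$, and $\Delta=\nabla^i\nabla_i$. For $\lambda\neq1/D$ we put
\begin{equation}
\mu=\frac1{D(D\lambda-1)}\ ,\qquad
\xi=\frac1{D(D-1)}-\mu=\frac{\lambda-1}{(D-1)(D\lambda-1)}\ .
\end{equation}
We write the momentum conjugate to $g_{ij}$ as $\sqrt g\,p^{ij}$, and let $\tau$ and $p_0$ be the trace and traceless part of $p$. The inverse DeWitt metric acts as $\mG^{-1}p=p_0-\mu\tau g$. Up to constraints the Hamiltonian is
\begin{equation}\label{H}
H=T(p)+U(g)\ ,\qquad T(p)=\|p_0\|^2-\mu\|\tau\|^2\ ,\qquad U(g)=\int\sqrt g\,\mV\ .
\end{equation}
The linearization of $R$ and its adjoint are
\begin{equation}
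Lh=\nabla^i\nabla^jh_{ij}-\Delta\tr h-\Ric\cdot h\ ,\qquad
L^*f=\nabla\nabla f-g\Delta f-f\Ric\ .
\end{equation}
The multipliers $N^i$ and $\mA$ impose two constraints, and preservation of the second one in time gives a third:
\begin{equation}\label{constraints}
\nabla_jp^{ij}=0\ ,\qquad\Phi_1=R-\Omega=0\ ,\qquad\Phi_2=L\mG^{-1}p=0\ .
\end{equation}
We denote the set of their solutions by $\mC_\lambda$. They are linear in $p$, so a ghost can be rescaled at fixed $g$. A single ghost therefore makes $H$ unbounded below on $\mC_\lambda$, whatever the potential.

Let $R=\Omega$, and define
\begin{equation}
S=\Ric-\frac\Omega D\,g\ ,\qquad P=-(D-1)\Delta-\Omega\ .
\end{equation}
By the Bianchi identity $S$ and $L^*f$ are divergence free. Moreover $\tr L^*f=L(fg)=Pf$. For divergence free $p$ we recover the form of $\Phi_2$ given in \cite{Kluson},
\begin{equation}\label{Phi2}
\Phi_2(p)=-S\cdot p-(D-1)\xi\,\Delta\tau+\mu\Omega\tau\ .
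\end{equation}

In the rest of this section $\Sigma$ is closed and $\Omega<0$, so that $P$ is positive and invertible. Every closed $\Sigma$ has conformal classes of negative Yamabe constant, and each of them contains exactly one metric with $R=\Omega$ \cite{Besse}.

On $\mC_\lambda$ the bracket of $\Phi_1$ and $\Phi_2$, smeared with $f_1$ and $f_2$, equals $\ip{f_1}{\mD f_2}$, where $\mD=L\mG^{-1}L^*$ (compare \cite{MNSW}). Integration by parts gives
\[
\|\nabla\nabla f\|^2=\|\Delta f\|^2-\ip{\Ric}{df\otimes df}\ ,\qquad
\ip{f\Ric}{\nabla\nabla f}=-\ip{\Ric}{df\otimes df}\ .
\]
We insert these in $\ip f{\mD f}=\|L^*f\|^2-(D^{-1}+\mu)\|Pf\|^2$ and find
\begin{equation}\label{D}
\mD=\xi P^2+E\ ,\qquad E=-\nabla_iR^{ij}\nabla_j+|\Ric|^2-\frac{\Omega^2}{D-1}\ .
\end{equation}
We call $g$ \emph{regular} if $\mD$ is invertible and \emph{singular} if it has a kernel. For $\lambda\neq1$ the operator is elliptic and self-adjoint, so one of the two cases holds. At a regular metric the preservation of $\Phi_2$ fixes $\mA$ and the Dirac algorithm ends.

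To solve the constraints we use a splitting of the type introduced by Fischer and Marsden \cite{FischerMarsden}. Any divergence free $p$ can be written in exactly one way as
\begin{equation}\label{split}
p=\sigma+L^*f
\end{equation}
with $\sigma$ transverse and traceless (TT). Indeed, the trace forces $f=P^{-1}\tau$, and then $p-L^*f$ is TT. On the surface $R=\Omega$ the second term drops out of the symplectic potential:
\begin{equation}\label{potential}
\ip p{\delta g}=\ip\sigma{\delta g}+\ip f{\delta R}=\ip\sigma{\delta g}\ .
\end{equation}
Hence the map $(g,p)\mapsto(g,\sigma)$ from $\mC_\lambda$ to
\begin{equation}
\Gamma=\{(g,\sigma):\ R=\Omega\ ,\ \ \sigma\ \text{is TT}\}
\end{equation}
preserves the symplectic potential. Since $\sigma$ is TT, the right side of (\ref{potential}) is the canonical one-form on the cotangent bundle of the space of negative conformal classes modulo diffeomorphisms. The space $\Gamma/\mathrm{Diff}(\Sigma)$ is the reduced phase space of General Relativity in constant mean curvature gauge, in the sector of negative Yamabe constant, as constructed by Fischer and Moncrief \cite{FischerMoncrief}.\footnote{As in General Relativity, the quotient is singular at geometries with isometries. The map to $\Gamma$ is equivariant and is defined before the quotient is taken.}

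It remains to impose $\Phi_2$. For any divergence free $q$ we have
\[
\Phi_2(q+L^*f)=\Phi_2(q)+\mD f\ ,\qquad
T(q+L^*f)=T(q)+2\ip f{\Phi_2(q)}+\ip f{\mD f}\ .
\]
At a regular metric there is thus exactly one solution of the form $q+L^*f$, namely
\begin{equation}\label{project}
p=q-L^*\mD^{-1}\Phi_2(q)\ ,\qquad T(p)=T(q)-\ip{\Phi_2(q)}{\mD^{-1}\Phi_2(q)}\ .
\end{equation}
Taking $q=\sigma$, for which $\Phi_2=-S\cdot\sigma$, we get the general solution and its energy:
\begin{equation}\label{Hred}
p=\sigma+L^*\mD^{-1}(S\cdot\sigma)\ ,\qquad
H=\|\sigma\|^2-\ip{S\cdot\sigma}{\mD^{-1}(S\cdot\sigma)}+U(g)\ .
\end{equation}
At a singular metric the correspondence with $\Gamma$ fails. For $f\in\ker\mD$ the variation $\delta p=L^*f$ preserves the constraints and, by (\ref{potential}), is a null direction of the symplectic form.

Now let $\lambda<1/D$. Then $\mu<0$ and $T$ is positive definite. Also $\ip f{\mD f}=T(L^*f)\geq|\mu|\,\|Pf\|^2\geq|\mu|\Omega^2\|f\|^2$, so every metric is regular. At $\lambda=1/D$ the Legendre transformation gives the primary constraint $\tau=0$, which takes the place of $\Phi_2$ (compare \cite{CKO}). Its bracket with $\Phi_1$ is the invertible operator $P$, so that $\mC_{1/D}=\Gamma$ and $T=\|\sigma\|^2$. We have proved the following.

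\begin{theorem}\label{T1}
Let $\Sigma$ be closed, $\Omega<0$ and $\lambda\leq1/D$. The two scalar constraints are second class at every point of $\mC_\lambda$. The map $(g,p)\mapsto(g,\sigma)$ is a bijection from $\mC_\lambda$ to $\Gamma$ that commutes with diffeomorphisms and preserves the symplectic potential. The Hamiltonian is (\ref{Hred}), without the middle term if $\lambda=1/D$, and $H\geq U(g)$ with equality only for $\sigma=0$.
\end{theorem}

For $D=z=3$ it follows that $H\geq0$ on an open set of parity even potentials. When $R=\Omega$, any such potential \cite{SVW} reduces to a combination of $1$, $|S|^2$, $|\nabla S|^2$ and $\tr S^3$. Commuting derivatives and using the vanishing of the Weyl tensor, one finds
\[
\frac12\int\sqrt g\,|\nabla_kS_{ij}-\nabla_jS_{ik}|^2
=\int\sqrt g\,\Bigl(|\nabla S|^2+3\tr S^3+\frac\Omega2|S|^2\Bigr)\ .
\]
We can therefore trade $\tr S^3$ for the square on the left, and $U\geq0$ whenever the four resulting coefficients are positive.

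Formula (\ref{project}) also gives a first class formulation in closed form, an instance of gauge unfixing \cite{Mitra}. The expression for $T(p)$ is invariant under $q\to q+L^*f$, which is the flow of $\Phi_1$. If it is used as the kinetic energy of $q$, then $\Phi_2$ can be dropped and $\Phi_1$ becomes an abelian first class constraint.

\section{Ghosts and Singular Points for $\lambda>1/D$}\label{sec3}

We keep $\Sigma$ closed and $\Omega<0$, and take $\lambda>1/D$, $\lambda\neq1$. Now $\mu>0$. At a regular metric we apply (\ref{project}) to $q=g$, for which $\Phi_2=D\mu\Omega$. The resulting solution of the constraints has
\begin{equation}\label{criterion}
T=-\mu D^2\bigl(\mathrm{Vol}(g)+\mu\Omega^2\ip1{\mD^{-1}1}\bigr)\ .
\end{equation}
It is a ghost if $\ip1{\mD^{-1}1}>0$. We shall reach this inequality from any metric by adding weak short waves, as in the high frequency approximation of General Relativity \cite{Isaacson}. Their effect is to shift $\mD$ by a constant.

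Fix $g$ with $R=\Omega$ and a number $W>0$. Cover $\Sigma$ by finitely many small charts, and choose functions $\phi_\alpha$ supported in them with $\sum\phi_\alpha^2=1$. In each chart choose a coordinate function $\theta_\alpha$ and a traceless symmetric tensor $e_\alpha$ of unit norm that is transverse to $d\theta_\alpha$. This is possible because $D\geq3$. Rescale the $\theta_\alpha$ so that the ranges of the functions $|d\theta_\alpha|$ on the supports are disjoint. For large $\omega$ put
\begin{equation}
h_\omega=\frac{\sqrt{8W}}{\omega^2}\sum_\alpha\frac{\phi_\alpha e_\alpha}{|d\theta_\alpha|^2}\cos\omega\theta_\alpha\ .
\end{equation}
Only terms in which two derivatives act on a cosine change the curvature at order one. Since $e_\alpha$ is transverse and traceless,
\begin{equation}\label{Ricwave}
\Ric(g+h_\omega)=\Ric(g)+\sqrt{2W}\sum_\alpha\phi_\alpha e_\alpha\cos\omega\theta_\alpha+O(\omega^{-1})\ .
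\end{equation}
For the same reason $R(g+th_\omega)-\Omega$ is $O(\omega^{-1})$ in $C^0$ and bounded in $C^1$, uniformly for $t\in[0,1]$. It therefore tends to zero in $C^{0,1/2}$. The equation for a conformal factor that restores $R=\Omega$ has a linearization that converges to a multiple of $P$, as an operator from $C^{2,1/2}$ to $C^{0,1/2}$. By the implicit function theorem this factor exists, is continuous in $t$, and tends to one in $C^{2,1/2}$.

We obtain a path $g_{\omega,t}$ of metrics with $R=\Omega$. It starts at $g$ and shrinks to $g$ in $C^1$ as $\omega\to\infty$. Its endpoint $g_\omega=g_{\omega,1}$ obeys (\ref{Ricwave}) with error $o(1)$. The phases $\theta_\alpha$ and $\theta_\alpha\pm\theta_\beta$, $\alpha\neq\beta$, have no critical points. Hence, in the weak-$*$ topology of $L^\infty$,
\begin{equation}\label{weak}
\Ric(g_\omega)\rightharpoonup\Ric(g)\ ,\qquad|\Ric(g_\omega)|^2\rightharpoonup|\Ric(g)|^2+W\ .
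\end{equation}

Regard (\ref{D}) as a quadratic form on the Sobolev space $H^2$. The term $\xi\|Pf\|^2$ converges in norm because $g_\omega\to g$ in $C^1$. The term $\ip f{Ef}$ contains only $f$ and $df$, and the unit ball of $H^2$ is precompact in $H^1$. So (\ref{weak}) implies norm convergence of this term too, and
\begin{equation}\label{shift}
\mD(g_\omega)\to\mD(g)+W\quad\text{in the operator norm from $H^2$ to $H^{-2}$.}
\end{equation}

Let $d_j$ be the eigenvalues of $\mD(g)$, and $c_j$ the components of the function $1$ in an orthonormal eigenbasis. We choose $W>0$, different from all $-d_j$, such that
\[
\ip1{(\mD+W)^{-1}1}=\sum_j\frac{c_j^2}{d_j+W}>0\ .
\]
If some $d_j<0$ has $c_j\neq0$, we take $W$ slightly larger than $-d_j$. Otherwise any choice works. By (\ref{shift}) and (\ref{criterion}), $g_\omega$ is regular and has a ghost for large $\omega$. Both properties persist in a $C^2$ neighbourhood of $g_\omega$.

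The same waves produce singular metrics. Let $\iota(\mD)$ be the number of eigenvalues whose sign is opposite to that of $\xi$. It is finite by ellipticity, and it is constant along a path of regular metrics. Suppose that $g$ is regular and that some $d_j$ is negative. Choose $W>-d_j$ with $\mD+W$ invertible. Then $\iota(\mD+W)\neq\iota(\mD)$, so by (\ref{shift}) the path $g_{\omega,t}$ contains a singular metric for all large $\omega$.

A negative eigenvalue exists whenever $\xi<0$. It exists for Einstein metrics, since $\mD1=|S|^2-\mu\Omega^2$. By (\ref{criterion}) it also exists for every regular metric without ghosts. We conclude:

\begin{theorem}\label{T2}
Let $\Sigma$ be closed, $\Omega<0$, $\lambda>1/D$ and $\lambda\neq1$. Among the metrics with $R=\Omega$, the regular metrics with a ghost contain a set that is open in $C^2$ and dense in $C^1$. Every Einstein metric and every regular metric without ghosts is a $C^1$ limit of singular metrics. For $\lambda<1$ every metric is such a limit.
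\end{theorem}

For $\lambda=1$ a singular geometry is given by $S^1\times F$, with $F$ closed and hyperbolic. There $|\Ric|^2=\Omega^2/(D-1)$, and (\ref{D}) annihilates every function on $S^1$. Closed hyperbolic manifolds exist in all dimensions from two on. Thus \emph{the constraints are second class on all closed geometries with $R=\Omega<0$ if and only if $\lambda\leq1/D$.}

\section{Ghosts with Compact Support}\label{sec4}

The ghost (\ref{criterion}) comes from a uniform expansion, and one might hope that it is a single global mode, or that it is absent for $\lambda=1$ or in asymptotically flat space. We now exclude these possibilities. Here $\Omega$ is arbitrary and $\lambda$ ranges over a compact interval in $(1/D,\infty)$. A constant rescaling of $g$ at fixed $p^i{}_j$ rescales $\Omega$ and preserves (\ref{constraints}) and the sign of $T$. We may therefore assume $\Omega<6$. We first build a region that carries a ghost, and then insert it in $\Sigma$.

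On $(0,\pi/2)\times T^2\times S^{D-3}$ consider
\begin{equation}\label{cell}
g=dr^2+v\bigl[e^{y}(d\theta^1+x\,d\theta^2)^2+e^{-y}(d\theta^2)^2\bigr]+g_{S^{D-3}}\ ,\qquad v=\sin r\cos r\ ,
\end{equation}
where $x$ and $y$ depend on $r$. The last term is the unit round metric, and that factor is omitted for $D=3$. For $x=0$ and $e^y=\tan r$ this is the product of unit spheres $S^3\times S^{D-3}$, with scalar curvature $R_0\geq6$.

We use the orthonormal frame on $T^2$ displayed in (\ref{cell}), and associate with a complex number $w$ the traceless tensor
\[
M(w)=\frac12\begin{pmatrix}\mathrm{Re}\,w&\mathrm{Im}\,w\\ \mathrm{Im}\,w&-\mathrm{Re}\,w\end{pmatrix}\ ,\qquad
M(w_1)\cdot M(w_2)=\frac12\mathrm{Re}(\bar w_1w_2)\ .
\]
The shape operator of the tori is
\begin{equation}\label{zeta}
B=\frac{v'}{2v}+M(\zeta)\ ,\qquad\zeta=y'+ie^yx'\ .
\end{equation}
The round metric has $\zeta=1/v$. Since the tori are flat, the coordinate components of the Ricci tensor are $R_{rr}=-\tr B'-\tr B^2$, $R_{rA}=0$ and $R^A{}_C=-(B'+B\tr B)^A{}_C$. Taking the trace gives
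\begin{equation}\label{Rcell}
R-\Omega=\frac12\bigl(s^2-|\zeta|^2\bigr)\ ,\qquad s=\sqrt{v^{-2}+2(R_0-\Omega)}>\frac1v\ .
\end{equation}
In the orthonormal frame, the traceless part of $R^A{}_C$ is $-M(\zeta'+i\zeta\,\mathrm{Im}\,\zeta+\zeta v'/v)$. On an interval where $\zeta=se^{i\psi}$ we thus have $R=\Omega$ and
\begin{equation}\label{Scell}
S\cdot M(e^{i\psi})=-\frac{(sv)'}{2v}\ ,\qquad
S\cdot M(ie^{i\psi})=-\frac{s\nu}2\ ,\qquad\nu=\psi'+s\sin\psi\ .
\end{equation}

On such an interval take
\begin{equation}\label{pcell}
p=\chi g+M\bigl((a+ib)e^{i\psi}\bigr)\ ,
\end{equation}
with real functions $\chi,a,b$ of $r$. Its divergence is $(\chi'-B\cdot p_0)\,dr=(\chi'-sa/2)\,dr$. If $\nu\neq0$, then by (\ref{Phi2}) and (\ref{Scell}) the constraints are solved algebraically:
\begin{equation}\label{ab}
a=\frac{2\chi'}s\ ,\qquad
b=\frac1{s\nu}\Bigl[2D(D-1)\xi\frac{(v\chi')'}v-2D\mu\Omega\chi-\frac{(sv)'}v\,a\Bigr]\ .
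\end{equation}
The function $\chi$ is free, and $p$ vanishes outside its support. Using $s>1/v$ we find
\begin{equation}\label{Tcell}
T(p)\leq C\int_0^{\pi/2}\Bigl(2v^3\chi'^2-\mu D^2v\chi^2+\frac12vb^2\Bigr)dr\ ,
\end{equation}
where $C>0$ comes from the angular integrations. Let $\chi$ vanish within a distance $\delta$ of the endpoints and equal one beyond $2\delta$, with $\chi'=O(1/\delta)$. The first term is then $O(\delta^2)$. We fix $\delta$ so that the first two terms have a negative sum for all $\lambda$ in our interval. The bracket in (\ref{ab}) does not depend on $\psi$. Hence $T(p)<0$ once $\nu$ is large enough on the support of $\chi$.

To make $\nu$ large we use a spiral, as in Nash's construction \cite{Nash}. Let $J$ be an open interval containing the support of $\chi$, with closure in $(0,\pi/2)$. Let $0\leq\eta\leq1$ have compact support in $(0,\pi/2)$ and equal one on $J$. With $\rho=1/(sv)<1$, set
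\begin{equation}
e^{i\psi}=\frac{e^{i\omega r}+\rho}{1+\rho e^{i\omega r}}\ ,\qquad
\zeta=\eta\,se^{i\psi}+\frac{1-\eta}v\ .
\end{equation}
Then $|\zeta|\leq s$, and on $J$ we have $\nu\geq\omega(1-\rho)/(1+\rho)-O(1)$. The average of $e^{i\psi}$ over the fast phase is $\rho$, so that of $\zeta$ is $1/v$. We integrate (\ref{zeta}) for $y$ and then for $x$, starting from the round values near $r=0$. Integration by parts shows that both stay within $O(1/\omega)$ of these values. To the right of the support of $\eta$ the differences are constants, which we remove with a fixed cutoff. This preserves $|\zeta|<s$ there when $\omega$ is large.

We now fix a large $\omega$. The result is a smooth metric on $S^3\times S^{D-3}$ with $R\geq\Omega$, and with $R=R_0>\Omega$ near $r=0$. On the \emph{band} $J\times T^2\times S^{D-3}$ it has $R=\Omega$ and carries a ghost of compact support.

For the gluing we need to know that $L^*f=0$ implies $f=0$ on $J'\times T^2\times S^{D-3}$, for any open interval $J'\subset J$. It suffices to consider a Fourier component $f=Fe^{il_A\theta^A}$, with $F$ independent of the $\theta^A$. The $rA$ component of the equation is $l_A\partial_rF=B^C{}_Al_CF$. Where $F\neq0$, the covector $l$ is therefore zero or an eigenvector of $B$. The torus components state that
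\[
-l_Al_CF+B_{AC}\,\partial_rF-R_{AC}F
\]
is pure trace. Contract this with $M(ie^{i\psi})$, which is off-diagonal in the eigenframe of $B$. By (\ref{Scell}) we get $s\nu F=0$, so $F=0$.

We insert the band in $\Sigma$ with the help of three published results.
\begin{itemize}
\item[(a)] Surgery of codimension at least three, along a sphere near which $R>\Omega$, can be carried out in an arbitrarily thin tube while keeping $R>\Omega$ there \cite{Surgery}.
\item[(b)] If $R(\bar g)>\Omega$ on an open set $O$ and $R(\bar g)=\Omega$ elsewhere, then for each $\varepsilon>0$ there is a metric $g_\varepsilon$ with $\Omega-\varepsilon\leq R(g_\varepsilon)\leq\Omega$. It equals $\bar g$ outside the $\varepsilon$-neighbourhood of $O$ and can be chosen arbitrarily close to $\bar g$ in $C^0$ \cite[Theorem 1]{Lohkamp}.
\item[(c)] Let $R(\bar g)=\Omega$, and let $L^*$ have no kernel on a relatively compact collar. Any metric with $R=\Omega$ that is close enough to $\bar g$ in $C^\infty$ on the closed collar can be joined to $\bar g$ across it by a smooth metric with $R=\Omega$ \cite[Theorem 1.1]{Delay}, see also \cite{Corvino}.
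\end{itemize}

Let $\Sigma$ be closed and admit a metric with $R=\Omega\neq0$, or let $\Sigma=\mathbb{R}^D$ and $\Omega=0$. In the first case a constant rescaling gives a metric with $R>\Omega$. In the second we take the flat metric times $u_0^{4/(D-2)}$, where $u_0\to1$ at infinity and $-\Delta u_0$ is a small non-negative bump function. This metric has arbitrarily small mass and $R\geq0$, with $R>0$ somewhere.

For $D>3$ a surgery on $\{\text{point}\}\times S^{D-3}$ at $r=0$ turns $S^3\times S^{D-3}$ into $S^D$. We attach $m$ copies of this sphere to $\Sigma$ by connected sums, away from the bands. By (a) we obtain a metric $\bar g$ on $\Sigma$ with $R\geq\Omega$ that contains $m$ disjoint bands. Put $O=\{R(\bar g)>\Omega\}$.

In the closed case we may assume that $P=-(D-1)\Delta_{\bar g}-\Omega$ is invertible. This is automatic for $\Omega<0$. For $\Omega>0$, a non-zero $f\in\ker P$ has $df\neq0$ somewhere in $O$, since otherwise it would vanish on $O$, against unique continuation. Choose a traceless $h$ supported in $O$ with $\ip h{df\otimes df}\neq0$. By first order perturbation theory a small deformation along $h$ lowers $\dim\ker P$, and finitely many such steps remove the kernel.

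Next we apply (b) and correct the curvature by a conformal factor.\footnote{Such a combination was recently used in \cite{Wan} to prescribe constant scalar curvature. Here the bands must also be kept unchanged, which is the purpose of (c).} The metric $(1+w)^{4/(D-2)}g_\varepsilon$ has $R=\Omega$ if
\begin{equation}\label{yamabe}
\frac4{D-2}P_\varepsilon w=\bigl(\Omega-R(g_\varepsilon)\bigr)(1+w)+\Omega\bigl[(1+w)^\gamma-1-\gamma w\bigr]\ ,\qquad\gamma=\frac{D+2}{D-2}\ ,
\end{equation}
where $P_\varepsilon$ is built from $g_\varepsilon$. We let $g_\varepsilon\to\bar g$ in $C^0$. In the closed case the eigenvalues of $P_\varepsilon$ converge by the min-max principle. So $P_\varepsilon^{-1}$ is uniformly bounded on $L^2$, and by Moser's estimate also on $C^0$. On $\mathbb{R}^D$ the source has support in a fixed compact set, and the Green functions are bounded by a fixed multiple of the flat one \cite{LSW}.

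In both cases the contraction principle gives a solution of (\ref{yamabe}) with $w=O(\varepsilon)$ in $C^0$, which is smooth by elliptic regularity. On $\mathbb{R}^D$ we also have $w=O(\varepsilon|\mathbf{x}|^{2-D})$, so the mass changes by $O(\varepsilon)$.

On compact subsets of the bands $g_\varepsilon=\bar g$ for small $\varepsilon$, so interior estimates give $w\to0$ in $C^\infty$ there. We apply (c) on two collars in each band, one on either side of the support of $\chi$. This restores $\bar g$ around the support while keeping $R=\Omega$ everywhere. The $m$ momenta (\ref{pcell}), extended by zero, solve the constraints on $\Sigma$. This proves:

\begin{theorem}\label{T3}
Let $\Sigma$ be closed and admit a metric with $R=\Omega\neq0$, or let $\Sigma=\mathbb{R}^D$ and $\Omega=0$. Fix an integer $m\geq1$ and a compact interval in $(1/D,\infty)$. There is a metric with $R=\Omega$ that has, for every $\lambda$ in the interval, $m$ ghosts with disjoint compact supports. On $\mathbb{R}^D$ it can be taken asymptotically flat with arbitrarily small ADM mass.
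\end{theorem}

Surface terms in the energy do not affect this conclusion, since rescaling a compactly supported momentum leaves them unchanged. In the remaining closed case, $\Omega=0$, equation (\ref{Phi2}) shows that $p=g$ is itself a ghost. In all these settings, therefore, \emph{$T$ is bounded below on $\mC_\lambda$ if and only if $\lambda\leq1/D$, and for $\lambda>1/D$ no potential makes $H$ bounded below.}

\section{Number of Ghosts in the Limit $\lambda\to1$}\label{sec5}

So far the metric was adapted to $\lambda$. We now fix any metric with $R=\Omega<0$ on a closed $\Sigma$ and vary $\lambda$. Let $\Pi$ be the $L^2$ projector on TT tensors, and define
\begin{equation}
X=P^{-1}EP^{-1}\ ,\qquad Yu=\Pi\bigl(S\,P^{-1}u\bigr)\ .
\end{equation}
Both are pseudodifferential operators of order $-2$, and hence compact. Since $\mD=P(X+\xi)P$, the metric is regular for $\xi\neq0$ unless $-\xi$ is an eigenvalue of $X$. These exceptional values can accumulate only at $\lambda=1$. In particular, for $\Omega<0$ the metric of Theorem \ref{T3} is regular for all but countably many $\lambda$.

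For regular values, (\ref{Hred}) reads
\begin{equation}
T=\ip\sigma{\bigl(1-Y(X+\xi)^{-1}Y^*\bigr)\sigma}\ .
\end{equation}
We define the number of ghosts $n$ as the largest dimension of a space of solutions on which $T$ is negative definite. It is the number of eigenvalues of the compact operator $Y(X+\xi)^{-1}Y^*$ that exceed one. We count them with the Birman-Schwinger principle and spectral averaging \cite{Averaging}.

Put $X_t=X-tY^*Y$ for $0\leq t\leq1$. The maps $\sigma\mapsto(X+\xi)^{-1}Y^*\sigma$ and $u\mapsto tYu$ identify the eigenspace with eigenvalue $1/t$ with $\ker(X_t+\xi)$. Order the positive and the negative eigenvalues of $X_t$ separately, complete each list by zeros if necessary, and call the entries $x_j(t)$. They are Lipschitz and non-increasing in $t$. The value $-\xi$ occurs for only finitely many $t$, so each $x_j$ takes it at most once. Hence
\begin{equation}\label{count}
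n(\xi)=\#\{j:\ x_j(1)<-\xi<x_j(0)\}\ .
\end{equation}

For almost every $t$, first order perturbation theory shows that the sum of $-dx_j/dt$ over a non-zero eigenvalue is the trace of $Y^*Y$ on its eigenspace. The kernel of $X_t$ can be included at no cost. Indeed, if $X_tu=X_{t'}u'=0$, then $(t-t')\ip{Yu}{Yu'}=0$. The spaces $Y\ker X_t$ are thus mutually orthogonal, and only countably many of them are non-zero. Integrating (\ref{count}) we obtain
\begin{equation}\label{average}
\int_{-\delta}^\delta n(\xi)\,d\xi=\int_0^1\Tr\bigl(Q_tY^*YQ_t\bigr)\,dt\ ,
\end{equation}
where $Q_t$ is the spectral projector of $X_t$ on $(-\delta,\delta)$. Both sides may be infinite. Now let $\delta\to\infty$. Since $n=0$ for $\lambda<1/D$ and $d\xi=d\lambda/(D\lambda-1)^2$, we get the sum rule
\begin{equation}\label{sumrule}
\int_{1/D}^\infty\frac{n\,d\lambda}{(D\lambda-1)^2}=\Tr\,Y^*Y\ .
\end{equation}

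For small $\delta$ we bound (\ref{average}) from below. Since $X$ and $Y^*Y$ have order at most $-2$, we have $\pm X_t\leq CP^{-1}$ uniformly in $t$. By Weyl's law for $P$, the range of $Q_t$ has codimension at most $C'\delta^{-D/2}$. Let $\beta_1\geq\beta_2\geq\dots$ be the eigenvalues of $Y^*Y$. The min-max principle gives
\begin{equation}\label{tail}
\int_{-\delta}^\delta n(\xi)\,d\xi\geq\sum_{j>C'\delta^{-D/2}}\beta_j\ .
\end{equation}

The operator $Y^*Y$ has order $-4$ and principal symbol
\[
\beta(x,k)=\frac{|S^{TT}(x,k)|^2}{(D-1)^2|k|^4}\ ,
\]
where $S^{TT}$ is the traceless part of the restriction of $S$ to the hyperplane orthogonal to $k$. The theorem of Birman and Solomyak \cite{Weyl}, which does not require ellipticity, states for such a non-negative operator that
\[
\lim_{j\to\infty}j\,\beta_j^{D/4}=\frac1{D(2\pi)^D}\int_\Sigma\sqrt g\int_{|k|=1}\beta(x,k)^{D/4}\ .
\]
Suppose that $S\neq0$ at some point. There $S$ has two eigenvectors with different eigenvalues, and since $D\geq3$ we can take $k$ orthogonal to both. Then $S^{TT}\neq0$, and the limit is positive. It follows that $\beta_j\geq c\,j^{-4/D}$ with $c>0$. The right side of (\ref{tail}) is then at least a positive multiple of $\delta^{1/2}$ for $D=3$, and it diverges for $D\geq4$. If instead $S=0$ everywhere, (\ref{Hred}) gives $T=\|\sigma\|^2$. Since $\xi$ is comparable to $\lambda-1$ near $\lambda=1$, we arrive at our last result.

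\begin{theorem}\label{T4}
Let $g$ be a metric with $R=\Omega<0$ on a closed manifold. Its number of ghosts $n$ obeys (\ref{sumrule}). If $g$ is Einstein, then $n=0$ for all regular $\lambda$. Otherwise there is a constant $c>0$ such that, for all small $\delta>0$,
\begin{equation}
\frac1{2\delta}\int_{1-\delta}^{1+\delta}n\,d\lambda\geq\frac c{\sqrt\delta}\ ,
\end{equation}
and the left side is infinite for $D\geq4$. In particular, the Einstein metrics are the only ones that remain free of ghosts in a punctured neighbourhood of $\lambda=1$.
\end{theorem}

\end{document}
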